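\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tf}{t_{\mathrm f}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Gc}{\mathring G}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\bY}{\mathbf Y}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
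\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Localization lengths of power-law band matrices: a short proof]
{A Short Proof of the Localization Length Bounds for Power-Law Random Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an $N\times N$ Hermitian Gaussian matrix whose variances decay like
$(|x-y|/W+1)^{-1-\alpha}$, where $\alpha>-1$. Fan, Yang and Yin proved the
conjectured lower bounds on the localization length of its bulk eigenvectors.
We give a short, self-contained proof of their theorem, with one argument for
all $\alpha$. The theorem is deduced from a local semicircle law for general
doubly stochastic variance profiles, whose error is governed by the largest
entry of the Green's function of the associated random walk. The proof uses a
single stopping time. It needs no loop hierarchy, no diagrammatic expansion and
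no estimate on the spatial decay of the resolvent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Anderson \cite{And}, a basic question about a disordered
quantum system has been how many sites its eigenvectors occupy. This is measured
by the \emph{localization length}. Random band matrices are a standard setting
for the question. Their entries are independent up to symmetry, and the variances
$S_{xy}=\E|H_{xy}|^2$ become small when $|x-y|$ exceeds a bandwidth $W$. In one
dimension, rapidly decaying variances give a localization length of order $W^2$,
as long as this is below the system size $N$.

To describe long-range hopping, Mirlin, Fyodorov, Dittes, Quezada and Seligman
\cite{MFDQS} proposed the \emph{power-law random band matrix}, for which
\begin{equation}\label{eq:profile}
 S_{xy}\propto(|x-y|/W+1)^{-1-\alpha},\qquad x,y\in\Z_N=\Z/N\Z .
\end{equation}
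The predicted localization length in the bulk is $N$ for $\alpha<1$,
$\min(W^{\alpha/(\alpha-1)},N)$ for $1<\alpha<2$, and $\min(W^2,N)$ for
$\alpha>2$. Fan, Yang and Yin \cite{FYY} proved that these are lower bounds, up
to an arbitrarily small power of $N$. Their proof treats four regimes separately.
For $\alpha\ge1$ it analyzes resolvent loops of every length together with their
deterministic limits. For $0<\alpha<1$ it combines the dynamics of loops of
length two with a graph expansion. The cases $\alpha=0$ and $\alpha<0$ need two
further arguments.

\subsection{Overview of the main results}

We reprove the localization length theorem of \cite[Section 2.2]{FYY} in full
(Theorem \ref{thm:main}), using only part of its hypotheses. It is a consequence
of a local law (Theorem \ref{thm:local}) in which the geometry of the index set
plays no role. Let $S$ be any symmetric doubly stochastic matrix whose spectrum
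stays away from $-1$, and let $z$ be a bulk spectral parameter. The local law says
\[
 \max_{x,y}\big|(H-z)^{-1}_{xy}-\msc(z)\delta_{xy}\big|^2
 \prec\max_{x,y}\Big(\frac{S}{1-|\msc(z)|^2S}\Big)_{xy}
\]
as soon as the right side is at most a negative power of $N$. The exponent
$\alpha$ enters only when the right side is evaluated. As a by-product, the
localization length bounds hold for every profile comparable to
\eqref{eq:profile}, with no regularity assumption (Corollary \ref{cor:two}).
The paper \cite{FYY} also proves spatial decay of the resolvent, quantum
diffusion, quantum unique ergodicity and bulk universality. We neither use nor
reprove those results.

We recall the earlier work closest to ours. The approximation of $|G_{xy}|^2$ by
a random walk Green's function was studied by Erd\H os, Knowles, Yau and Yin
\cite{EKYYb}. Dubova and Yang \cite{DY} analyzed it along the characteristic flow
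of von Soosten and Warzel \cite{vSW}. Using this flow and a hierarchy of resolvent
loops, Yau and Yin \cite{YY} proved delocalization for $W\ge N^{1/2+\varepsilon}$
in one dimension, and higher dimensions followed in \cite{D2,D3}. Erd\H os and
Riabov \cite{ER} treated general one-dimensional profiles, including power laws
with large $\alpha$. For a two-dimensional block model, Lai and Yang \cite{LY}
closed the flow at loops of length two by Schatten norm interpolation, while still
tracking spatial decay. They reach polylogarithmic bandwidths, which we do not
consider.

In method, the closest works are the OpenAI preprint \cite{OAI} and the paper of
Yang and Yin \cite{YaYi}, both on the Anderson model in dimensions $d\ge3$. Our
description of the former follows \cite[Section 1.2]{YaYi}. These works close the
flow with two observables: the fourth moment of a row of the resolvent, which
appears earlier in work of Black, Drogin and Hern\'andez \cite{BDH}, and the graph
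Laplacian with weights $|G_{xy}|^2$. We use the same two observables. Priority for
them, and for using a quadratic form bound on the second to control the first,
belongs to those works.

\subsection{New ideas}\label{sec:ideas}

Along the flow, the matrix $P_{xy}=|G_{xy}|^2$ approximately solves the Riccati
equation $\dot P=PSP$, whose solution is $K_t=(1-tS)^{-1}$. The norm of $K_t$ is
$q=(1-t)^{-1}$, but perturbations can grow like $q^2$. In \cite{YY,ER,FYY} this
loss is repaired by sum-zero operators and regularizations, which require
pointwise decay and smoothness of $K_t$. We replace them by two observations.

First, the linearized Riccati equation is a contraction on bilinear forms, if
test vectors are measured in the norm $\langle f,\Lambda_tf\rangle^{1/2}$ with
\[
 \Lambda_t=\frac{1-\tf S}{(1-t)(1-tS)} .
\]
Here $\tf$ is the final time. This uses nothing about $S$ except that it is
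symmetric with spectrum in $[-1,1]$.

Second, the error terms are small in this norm. Since $\Lambda_t$ is small on
slowly varying vectors, each error in the drift has to contain a difference of
\emph{both} test vectors. For the Laplacian $L$ with weights $P_{xy}$, this is an
exact consequence of Ward's identity (Lemma \ref{lem:riccati}). It holds although
$P$ is not symmetric, and with no correction to the spectral parameter. Every
error is then estimated by the Cauchy--Schwarz inequality.

The outcome is $\|P-K_t\|\ll q$ in operator norm. Ward's identity gives the
$\ell^1$ norm of a column of $P$, and an argument in the spirit of Nash
\cite{Nash} then bounds its $\ell^2$ norm. This in turn bounds the quadratic
variation of every resolvent entry.

By comparison, \cite{OAI,YaYi} follow the pseudoinverse of the Laplacian, use an
interpolation inequality for $d\ge3$, and reset a random diagonal correction on
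dyadic time intervals. We need none of these steps, and the argument covers
recurrent walks as well as transient ones. Part of the saving is due to the
model, since a band matrix has much more randomness than a random potential.

\medskip
\noindent{\bf Organization of the remaining text.}
Section \ref{sec:results} states the results and derives the localization length
bounds from the local law. Section \ref{sec:proof} reduces the local law to three
lemmas, which are proved in Sections \ref{sec:light}--\ref{sec:entries}.
Appendix \ref{sec:app} contains the elementary estimates on $S$. The only outside
tools are standard stochastic calculus and Gaussian integration by parts.

\medskip
\noindent{\bf Notation.}
We write $\|A\|$, $\|A\|_{\HS}$ and $\|A\|_{\infty\to\infty}$ for the operator,
Hilbert--Schmidt and $\ell^\infty\to\ell^\infty$ norms, and
$\|A\|_{\max}=\max_{x,y}|A_{xy}|$. Scalars stand for multiples of the identity or
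for constant vectors. For vectors $f,g$, the entrywise product is $fg$, and
$\hat f$ is the diagonal matrix with diagonal $f$. The coordinate vectors are
$e_x$. The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $N$, and
$a\asymp b$ means $a\lesssim b\lesssim a$. An event holds \emph{with high
probability} if, for each $D>0$, its probability is at least $1-N^{-D}$ for large
$N$. We write $X\prec Y$ if, for each $\tau>0$, we have $|X|\le N^\tau Y$ with
high probability, uniformly in all parameters. The same symbol is used for
deterministic quantities. It is preserved by maxima over $N^C$ values of the
parameters.

\section{The model and main results}\label{sec:results}

\subsection{The power-law random band matrix model}

Let $|x-y|$ be the periodic distance on $\Z_N$.

\begin{definition}\label{def:model}
Let $S$ be a symmetric doubly stochastic $N\times N$ matrix. A Gaussian matrix
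with variance profile $S$ is a Hermitian matrix $H$ whose entries are independent
up to symmetry, with $H_{xx}\sim\mathcal N_\R(0,S_{xx})$ and
$H_{xy}\sim\mathcal N_\C(0,S_{xy})$ for $x\ne y$. It is a power-law random band
matrix with exponent $\alpha>-1$ and bandwidth $1\le W\le N/2$ if
\begin{equation}\label{eq:model}
 S_{xy}\lesssim\cS_{xy}:=\frac1{\cZ_\alpha}\Big(\frac{|x-y|}W+1\Big)^{-1-\alpha},
 \qquad \cZ_\alpha:=\sum_{x\in\Z_N}\Big(\frac{|x|}W+1\Big)^{-1-\alpha}.
\end{equation}
\end{definition}

Put $\beta=\min(\alpha,2)$, and $\ell_\eta=\min(W\eta^{-1/\beta},N)$ for
$\alpha>0$. The shape parameter of \cite{FYY} is
\[
 B(\eta,r)=\begin{cases}
 W^{-1}(N/W)^\alpha(r/W+1)^{-1-\alpha}+(N\eta)^{-1},&-1<\alpha\le0,\\
 \big[W^{-1}(r/W+1)^{\alpha-1}+(N\eta)^{-1}\big](r/\ell_\eta+1)^{-2\alpha},&0<\alpha<1,\\
 (\eta\ell_\eta)^{-1}(r/\ell_\eta+1)^{-1-\alpha},&\alpha\ge1.
 \end{cases}
\]

\begin{assumption}[for $\alpha\ge0$]\label{ass:1}
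Uniformly in $0\le t\le1-N^{-1}$ and $x,y\in\Z_N$,
\[
 \Big(\frac S{1-tS}\Big)_{xy}\prec B(1-t,|x-y|),\qquad
 \Big(\frac S{1+tS}\Big)_{xy}\prec B(1,|x-y|).
\]
\end{assumption}

\begin{assumption}[for $-1<\alpha<0$]\label{ass:2}
The eigenvalue $1$ of $S$ is simple, and all other eigenvalues lie in
$[-1+c,1-c]$ for a constant $c>0$.
\end{assumption}

Assumption \ref{ass:2} is the same as in \cite{FYY}. Assumption \ref{ass:1} is
weaker than its counterpart there. It retains only the two upper bounds, the
second of them only at the phase $\xi=-1$. The difference bound and the
zero-mode-removed bound are not needed.

\subsection{Main results}

Let $\lambda_k$ and $\psi_k$ be the eigenvalues and normalized eigenvectors of
$H$. The localization length is
\[
 \ell(\psi)=\inf\Big\{0\le\ell\le N:\
 \max_{x_0}\sum_{|x-x_0|\le\ell}|\psi(x)|^2\ge\frac12\Big\}.
\]
The smallest spectral scale and the critical bandwidth are
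\[
 \eta_*=\begin{cases}N^{-1},&\alpha\le1,\\
 W^{-\beta/(\beta-1)}+N^{-1},&\alpha>1,\end{cases}
 \qquad
 W_c=\begin{cases}1,&\alpha\le1,\\ N^{1-1/\beta},&\alpha>1.\end{cases}
\]

\begin{theorem}[Localization length]\label{thm:main}
Fix $\alpha>-1$ and $\kappa,\varepsilon\in(0,1)$, and let $H$ be a power-law
random band matrix. If $\alpha\ge0$, suppose that Assumption \ref{ass:1} holds and
$W\ge N^\varepsilon$. If $\alpha<0$, suppose that Assumption \ref{ass:2} holds.
Then for all $\tau,D>0$ and all large $N$, with probability at least $1-N^{-D}$,
\begin{equation}\label{eq:main}
 \max_{k:|\lambda_k|\le2-\kappa}\|\psi_k\|_\infty^2\le N^\tau\eta_*,
 \qquad
 \min_{k:|\lambda_k|\le2-\kappa}\ell(\psi_k)\ge N^{-\tau}\eta_*^{-1}.
\end{equation}
If in addition $W\ge W_c$, the first bound holds with $N^{-1+\tau}$ on the right.
\end{theorem}

For $\im z>0$, let $G(z)=(H-z)^{-1}$, and let $\msc(z)$ be the solution of
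$\msc+\msc^{-1}=-z$ with positive imaginary part. It satisfies $|\msc(z)|<1$.

\begin{theorem}[Local semicircle law]\label{thm:local}
Fix $\kappa,\fc\in(0,1)$. Let $H$ be a Gaussian matrix with any symmetric doubly
stochastic variance profile $S$. Let $z=E+\ii\eta$ with $|E|\le2-\kappa$ and
$0<\eta\le1$, and put $\tf=|\msc(z)|^2$. Suppose that
\begin{equation}\label{eq:hyp}
 \theta:=\Big\|\frac S{1-\tf S}\Big\|_{\max}\le N^{-\fc},
 \qquad \|(1+\tf S)^{-1}\|\prec1 .
\end{equation}
Then
\[
 \|G(z)-\msc(z)\|_{\max}^2\prec\theta .
\]
The estimate is uniform over any family of pairs $(S,z)$ on which
\eqref{eq:hyp} holds uniformly.
\end{theorem}

Write $\msc(z)=\sqrt{\tf}\,m$ with $|m|=1$. The equation for $\msc$ reads
$E=-(\tf^{-1/2}+\tf^{1/2})\re m$ and $\eta=(\tf^{-1/2}-\tf^{1/2})\im m$. Hence
$2|\re m|\le|E|$, and for $z$ as in the theorem,
\begin{equation}\label{eq:bulk}
 \im m\ge\sqrt{\kappa/2},\qquad 1-\tf\asymp\eta .
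\end{equation}
The power-law structure is used only through the next lemma, which is proved in
Appendix \ref{sec:app}.

\begin{lemma}\label{lem:det}
In the setting of Theorem \ref{thm:main}, uniformly in $0\le t\le1-N^{-1}$,
\begin{equation}\label{eq:det}
 \Big\|\frac S{1-tS}\Big\|_{\max}\prec B(1-t,0),\qquad\|(1+tS)^{-1}\|\prec1 .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $\delta=\min(\tau,\varepsilon)/4$ and $\eta=N^\delta\eta_*$. Then
$\eta\ge N^{-1+\delta}$ and $\eta\to0$. By the definition of $B$,
\[
 B(\eta,0)\le N^{-\delta}+\begin{cases}
 N^{\alpha},&\alpha<0,\\
 W^{-1},&0\le\alpha\le1,\\
 W^{-1}\eta^{-(\beta-1)/\beta},&\alpha>1.\end{cases}
\]
The last expression is at most $N^{-\delta(\beta-1)/\beta}$, so $B(\eta,0)$ is
bounded by a negative power of $N$ in every case. By \eqref{eq:bulk} and Lemma
\ref{lem:det}, the hypotheses \eqref{eq:hyp} hold for some $\fc>0$, uniformly in
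$|E|\le2-\kappa$.

Apply Theorem \ref{thm:local} on an $\eta$-net of $[-2+\kappa,2-\kappa]$ with
$O(N)$ points. With high probability, $|G_{xx}(E+\ii\eta)|\le2$ for all $x$ and
all $E$ in the net. If $|\lambda_k-E|\le\eta$, the spectral theorem gives
\[
 |\psi_k(x)|^2\le2\eta\im G_{xx}(E+\ii\eta)\le4\eta=4N^\delta\eta_* .
\]
This proves the first bound in \eqref{eq:main}. A ball of radius $\ell$ has at
most $2\ell+1$ points, so $4\eta(2\ell(\psi_k)+1)\ge1/2$. Since $\eta\to0$, the
second bound follows. Finally, $W\ge W_c$ implies $\eta_*\le2/N$.
\end{proof}

The bounds \eqref{eq:det} can also be checked directly for the model
\eqref{eq:profile} and all profiles comparable to it; see Appendix \ref{sec:app}.
This gives the following complement.

\begin{corollary}\label{cor:two}
For $\alpha\ge0$, Theorem \ref{thm:main} remains true if Assumption \ref{ass:1}
is replaced by the lower bound $S_{xy}\gtrsim\cS_{xy}$.
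\end{corollary}

\section{Proof of the local semicircle law}\label{sec:proof}

In Sections \ref{sec:proof}--\ref{sec:entries} we work in the setting of Theorem
\ref{thm:local}, with $m=\msc(z)/|\msc(z)|$ and $0\le t\le\tf$. We often omit the
time index.

\subsection{Notation and tools}

We use the flow of \cite{vSW,DY,YY}. Let $H_t=\sum_\nu b_\nu(t)E_\nu$, where the
$b_\nu$ are independent standard real Brownian motions and $E_\nu$ runs over the
Hermitian matrices
\[
 \sqrt{S_{aa}}\,e_ae_a^\top,\qquad
 \sqrt{S_{ab}/2}\,(e_ae_b^\top+e_be_a^\top),\qquad
 \ii\sqrt{S_{ab}/2}\,(e_ae_b^\top-e_be_a^\top)\qquad(a<b).
\]
Then $H_t$ has the law of $\sqrt t\,H$. For every matrix $A$,
\begin{equation}\label{eq:cov}
 \sum_\nu(E_\nu AE_\nu)_{xy}=\delta_{xy}\sum_bS_{xb}A_{bb},\qquad
 \sum_\nu\Big|\sum_{a,b}(E_\nu)_{ab}A_{ab}\Big|^2=\sum_{a,b}S_{ab}|A_{ab}|^2 .
\end{equation}
Define
\[
 z_t=-\bar m-tm,\qquad\eta_t=\im z_t=(1-t)\im m,\qquad
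 G_t=(H_t-z_t)^{-1},\qquad\Gc_t=G_t-m,\qquad q=\frac1{1-t}.
\]
We have $\Gc_0=0$ and $z_{\tf}=\sqrt{\tf}\,z$. Therefore
\begin{equation}\label{eq:law}
 G(z)-\msc(z)\ \text{ has the same law as }\ \sqrt{\tf}\,\Gc_{\tf}.
\end{equation}
Introduce the averaged \emph{light-weights} and the matrix of squared entries,
\[
 w_a=\sum_bS_{ab}\Gc_{bb},\qquad P_{xy}=|G_{xy}|^2 .
\]
It\^o's formula, \eqref{eq:cov} and $\dot z_t=-m$ give
\begin{equation}\label{eq:dG}
 \dd G=G\hat wG\dd t-\sum_\nu GE_\nu G\dd b_\nu,\qquad
 \dd G_{xy}\dd\overline{G_{xy}}=(PSP)_{xy}\dd t .
\end{equation}
Ward's identity is $G-G^*=2\ii\eta_tGG^*=2\ii\eta_tG^*G$. It shows that $P$ has
equal row and column sums:
\begin{equation}\label{eq:ward}
 p_x:=\sum_yP_{xy}=\sum_yP_{yx}=q+v_x,\qquad v_x:=\eta_t^{-1}\im\Gc_{xx}.
\end{equation}
Let $L=\hat p-P$ be the Laplacian with weights $P$. For real vectors $f$,
\eqref{eq:ward} gives
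\begin{equation}\label{eq:L}
\begin{gathered}
 (Lf)_x=\sum_yP_{xy}(f_x-f_y),\qquad(L^\top f)_x=\sum_yP_{yx}(f_x-f_y),\\
 2\langle f,Lf\rangle=\sum_{x,y}P_{xy}(f_x-f_y)^2=\|[\hat f,G]\|_{\HS}^2 .
\end{gathered}
\end{equation}

Next we define the deterministic matrices
\[
 K_t=(1-tS)^{-1},\qquad\Theta_t=SK_t,\qquad\Lambda_t=q(1-\tf S)K_t .
\]
They are symmetric and commute, and $\Lambda_t$ is positive definite. The entries
of $\Theta_t=\sum_{k\ge1}t^{k-1}S^k$ are nonnegative and nondecreasing in $t$,
and its rows sum to $q$. Hence
\begin{equation}\label{eq:theta}
 \|S\|_{\max}\le\|\Theta_t\|_{\max}\le\theta,\qquad
 1\le q\le N\theta\le N,\qquad\int_0^{\tf}q\dd t\le\log N .
\end{equation}
We measure the distance between $P$ and $K$ by
\begin{equation}\label{eq:Y}
 \Delta=q-L-K=P-K-\hat v,\qquad Y=\Lambda^{-1/2}\Delta\Lambda^{-1/2}.
\end{equation}
Both matrices vanish at $t=0$. For $\lambda\in[-1,1]$ we have
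$1-\lambda\le2(1-\tf\lambda)\le4(1-t\lambda)$ and $1-t\lambda\le2$. Consequently,
as quadratic forms,
\begin{equation}\label{eq:Lambda}
 \Lambda\le2q,\qquad q-K=tq(1-S)K\le2\Lambda,\qquad q(1-S)\le4\Lambda .
\end{equation}

We need two more facts. If $M$ is a continuous martingale with $M_0=0$, $T$ is a
bounded stopping time and $A>0$ is deterministic, then
\begin{equation}\label{eq:mart}
 \langle M,\overline M\rangle_T\prec A\quad\Longrightarrow\quad M_T\prec A^{1/2}.
\end{equation}
This follows by applying the exponential inequality
$\P(|M_T|\ge s,\ \langle M\rangle_T\le a)\le2e^{-s^2/2a}$ to the real and
imaginary parts. The second fact is the usual stability bound, proved in Appendix
\ref{sec:app}. It is the only place where the second hypothesis in \eqref{eq:hyp}
is used.

\begin{lemma}\label{lem:stab}
Uniformly in $t\le\tf$, we have $\|(1-tm^2S)^{-1}\|_{\infty\to\infty}\prec1$.
\end{lemma}

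\subsection{Proof of Theorem \ref{thm:local}}

Fix $0<\delta\le\fc/4$ and put $\Psi=N^\delta\theta^{1/2}$. Then
$N^{-1/2}\le\Psi\le N^{-\fc/4}$. Let $T$ be the first time at which one of the
inequalities
\begin{equation}\label{eq:stop}
 \|w_t\|_\infty\le\Psi^{4/3},\qquad\|Y_t\|\le\Psi^{1/2},\qquad
 \|\Gc_t\|_{\max}\le\Psi
\end{equation}
becomes an equality, with $T=\tf$ if this does not happen before $\tf$. The left
sides are continuous and vanish at $t=0$, so \eqref{eq:stop} holds on $[0,T]$. On
this interval, \eqref{eq:bulk}, \eqref{eq:ward} and \eqref{eq:theta} give
\begin{equation}\label{eq:apriori}
 \|G\|\lesssim q,\qquad\|v\|_\infty\lesssim q\Psi,\qquad\|p\|_\infty\lesssim q,
 \qquad\|SP\|_{\max}+\|PS\|_{\max}\lesssim\Psi^2 .
\end{equation}
In the last bound, the diagonal of $P$ contributes $O(\|S\|_{\max})$ and the other
entries contribute $O(\Psi^2)$. Each inequality in \eqref{eq:stop} improves at
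time $T$.

\begin{lemma}[Light-weights]\label{lem:light}
We have $\|w_T\|_\infty\prec\Psi^{3/2}$.
\end{lemma}

\begin{lemma}[Laplacian]\label{lem:Y}
We have $\|Y_T\|\prec\Psi$.
\end{lemma}

\begin{lemma}[Resolvent entries]\label{lem:entries}
We have $\|\Gc_T\|_{\max}\prec\theta^{1/2}+\Psi^{7/6}$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm:local}]
Each of these bounds is smaller than the corresponding threshold in
\eqref{eq:stop} by a fixed power of $N$. With high probability, all three
inequalities are therefore strict at time $T$, which forces $T=\tf$. Thus
$\|\Gc_{\tf}\|_{\max}\le N^\delta\theta^{1/2}$ with high probability. Since
$\delta$ can be arbitrarily small, the theorem follows from \eqref{eq:law}.
\end{proof}

\section{The light-weights: Proof of Lemma \ref{lem:light}}\label{sec:light}

The lemma is a weak form of fluctuation averaging \cite{EKYYa}. We prove it by the
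familiar method of recursive moment estimates (see, for example, \cite{HKR}).

Fix a deterministic time $t\in(0,\tf]$ and an index $x$. Since $H_tG=1+z_tG$,
\begin{equation}\label{eq:X}
 X:=\sum_aS_{xa}\Big((H_tG)_{aa}+tG_{aa}\sum_bS_{ab}G_{bb}\Big)
 =-\bar m\big[(1-tm^2S)w\big]_x+t\sum_aS_{xa}w_a\Gc_{aa}.
\end{equation}
Let $\partial_{ba}=\partial/\partial(H_t)_{ba}$, so that
$\partial_{ba}G_{ij}=-G_{ib}G_{aj}$ and
$\partial_{ba}\overline{G_{ij}}=-\overline{G_{ia}G_{bj}}$. For a bounded Lipschitz
function $\Phi$ of $H_t$, Gaussian integration by parts gives
\[
 \E[(H_t)_{ab}G_{ba}\Phi]=tS_{ab}\,\E[-G_{aa}G_{bb}\Phi+G_{ba}\partial_{ba}\Phi].
\]
Summing, we obtain
\begin{equation}\label{eq:ibp}
 \E[X\Phi]=\E[\cD\Phi],\qquad\cD:=t\sum_{a,b}S_{xa}S_{ab}G_{ba}\partial_{ba}.
\end{equation}

The weights $S_{xa}S_{ab}$ form a probability measure on pairs $(a,b)$. By
\eqref{eq:theta}, each of the sets $\{a=b\}$, $\{b=i\}$, $\{a=j\}$ has measure at
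most $\Psi^2$. The intersection of two of them is a single pair, of measure at
most $\Psi^4$. On the event $\Omega=\{\|\Gc\|_{\max}\le2\Psi\}$ we therefore have
\begin{equation}\label{eq:DG}
 |\cD G_{ij}|\le\sum_{a,b}S_{xa}S_{ab}
 (\delta_{ab}+2\Psi)(\delta_{ib}+2\Psi)(\delta_{aj}+2\Psi)\lesssim\Psi^3 .
\end{equation}
The same bound holds for $\cD\overline{G_{ij}}$. By the second expression in
\eqref{eq:X}, on $\Omega$ we have $|X|\lesssim\Psi$ and
$|\cD X|+|\cD\overline X|\lesssim\Psi^3$.

Let $\chi=\varphi(\|\Gc\|_{\max}/\Psi)$, where $\varphi$ is smooth, takes values
in $[0,1]$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Almost everywhere,
the gradient of a maximum of finitely many Lipschitz functions is the gradient of
one of them. Hence \eqref{eq:DG} gives $|\cD\chi|\lesssim\Psi^2\mathbf 1_\Omega$.
For $Z=\chi X$ it follows that, almost surely,
\[
 |\cD Z|+|\cD\overline Z|+|Z\,\cD\chi|\lesssim\Psi^3 .
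\]
Taking $\Phi=\chi Z^{k-1}\overline Z{}^k$ in \eqref{eq:ibp}, we get
$\E|Z|^{2k}\le C_k\Psi^3\,\E|Z|^{2k-2}$ for every $k\ge1$. By induction and
Markov's inequality, $Z\prec\Psi^{3/2}$. This holds for every $x$, and the last
term in \eqref{eq:X} is $O(\Psi^2)$ on $\Omega$. Lemma \ref{lem:stab} now gives,
uniformly in deterministic $t\le\tf$,
\begin{equation}\label{eq:wfixed}
 \mathbf 1(\|\Gc_t\|_{\max}\le\Psi)\,\|w_t\|_\infty\prec\Psi^{3/2}.
\end{equation}

By a union bound, \eqref{eq:wfixed} holds simultaneously on the grid
$N^{-20}\Z\cap[0,\tf]$. Let $s$ be the last grid point with $s\le T$. The
indicator equals $1$ at time $s$, so $\|w_s\|_\infty\prec\Psi^{3/2}$. With high
probability, no entry of $H_t$ moves by more than $N^{-9}$ within any grid
interval. Since $\|G_t\|\lesssim N$ for all $t\le\tf$, the resolvent identity then
gives $\|w_T-w_s\|_\infty\le\|G_T-G_s\|\lesssim N^{-6}$. This proves Lemma
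\ref{lem:light}. \qed

\section{Dynamical analysis of the Laplacian: Proof of Lemma \ref{lem:Y}}
\label{sec:laplacian}

In this section $f,g$ are real vectors, and
$\|f\|_\Lambda^2=\langle f,\Lambda_tf\rangle$. For $t\le T$, the identity
$L=q-K-\Delta$, together with \eqref{eq:Lambda} and $\|Y\|\le1$, gives
$\langle f,Lf\rangle\le3\|f\|_\Lambda^2$. By \eqref{eq:L} and \eqref{eq:Lambda},
\begin{equation}\label{eq:energy}
 \|[\hat f,G]\|_{\HS}^2=\sum_{x,y}P_{xy}(f_x-f_y)^2\le6\|f\|_\Lambda^2,\qquad
 q\sum_{x,y}S_{xy}(f_x-f_y)^2\le8\|f\|_\Lambda^2 .
\end{equation}
These two Dirichlet forms will control all error terms.

\subsection{The evolution equation}

\begin{lemma}\label{lem:riccati}
There are real matrices $R$ and $L_\nu$ such that
\begin{equation}\label{eq:dL}
 \dd L=\big[q^2-(q-L)S(q-L)+R\big]\dd t+\sum_\nu L_\nu\dd b_\nu ,
\end{equation}
and such that, for $t\le T$ and all $f,g$,
\begin{gather}
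 |\langle f,Rg\rangle|\lesssim q\Psi\,\|f\|_\Lambda\|g\|_\Lambda,\label{eq:R}\\
 \sum_\nu\big(\|\Lambda^{-1/2}L_\nu g\|_2^2+\|\Lambda^{-1/2}L_\nu^\top g\|_2^2\big)
 \lesssim q\Psi^2\|g\|_\Lambda^2 .\label{eq:QV}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the drift.} By \eqref{eq:dG},
\begin{equation}\label{eq:dP}
 \dd P_{xy}=(PSP)_{xy}\dd t+2\re\big[\overline{G_{xy}}(G\hat wG)_{xy}\big]\dd t
 -2\sum_\nu\re\big[\overline{G_{xy}}(GE_\nu G)_{xy}\big]\dd b_\nu .
\end{equation}
Insert this into $\langle f,Lg\rangle=\sum_{x,y}P_{xy}f_x(g_x-g_y)$, with $f,g$
fixed. Put $\omega=Sv=\eta_t^{-1}\im w$, so that $Sp=q+\omega$. The first term of
\eqref{eq:dP} contributes
\begin{equation}\label{eq:I}
 \langle fg,PSp\rangle-\langle f,PSPg\rangle
 =q\langle fg,p\rangle+\langle fg,P\omega\rangle-\langle f,PSPg\rangle .
\end{equation}
The second term contributes
$2\re\sum_{a,x,y}w_aG_{xa}G_{ay}\overline{G_{xy}}f_x(g_x-g_y)$. Split
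$f_x=(f_x-f_a)+f_a$. For the part containing $f_a$, Ward's identity gives
\[
 \sum_{x,y}G_{xa}G_{ay}\overline{G_{xy}}(g_x-g_y)
 =(GG^*\hat gG-G\hat gG^*G)_{aa}
 =\frac{(G\hat gG^*-G^*\hat gG)_{aa}}{2\ii\eta_t}
 =\frac{(Pg-P^\top g)_a}{2\ii\eta_t}.
\]
So the contribution of the second term is
\begin{equation}\label{eq:II}
 \langle f,R_1g\rangle+\langle\omega f,Pg-P^\top g\rangle,\qquad
 \langle f,R_1g\rangle:=2\re\Tr\big(\hat wG[\hat g,G]^*[\hat f,G]\big).
\end{equation}
Define $R_2$ by
\begin{align*}
 \langle f,R_2g\rangle&:=\sum_{x,a}P_{xa}\omega_a(f_x-f_a)(g_x-g_a)\\
 &\phantom{:}=\langle fg,P\omega\rangle-\langle\omega f,P^\top g\rangle
 -\langle f,P\hat\omega g\rangle+\langle fg,\omega p\rangle .
\end{align*}
Adding \eqref{eq:I} and \eqref{eq:II}, we find that the drift of $L$ is $R_1+R_2$
plus
\[
 (q-\hat\omega)\hat p+P\hat\omega+\hat\omega P-PSP
 =\big[(q+\hat\omega)\hat p-\hat pS\hat p\big]
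 +L(S\hat p-\hat\omega)+(\hat pS-\hat\omega)L-LSL .
\]
Here we substituted $P=\hat p-L$. Since $q+\omega=Sp$, the bracket is the
Laplacian with weights $S_{ab}p_ap_b$. It equals $q^2(1-S)+R_3$, where
\[
 \langle f,R_3g\rangle:=\frac12\sum_{a,b}S_{ab}(p_ap_b-q^2)(f_a-f_b)(g_a-g_b).
\]
Moreover, $S\hat p-\hat\omega=qS+V$ with $(Vg)_a=\sum_bS_{ab}v_b(g_b-g_a)$. This
proves \eqref{eq:dL} with
\[
 R=R_1+R_2+R_3+LV+V^\top L .
\]

\emph{Step 2: proof of \eqref{eq:R}.} By \eqref{eq:stop} and \eqref{eq:apriori},
\[
 \|\hat wG\|\lesssim q\Psi,\qquad\|\omega\|_\infty\lesssim q\Psi,\qquad
 |p_ap_b-q^2|\lesssim q^2\Psi .
\]
The Cauchy--Schwarz inequality and \eqref{eq:energy} thus give \eqref{eq:R} for
$R_1$, $R_2$ and $R_3$. Applying Cauchy--Schwarz in each coordinate, and using
\eqref{eq:L} and \eqref{eq:energy}, we also have
\[
 \|Lf\|_2^2+\|L^\top f\|_2^2\lesssim\|p\|_\infty\|f\|_\Lambda^2
 \lesssim q\|f\|_\Lambda^2,\qquad
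 \|Vg\|_2^2\le\|v\|_\infty^2\sum_{a,b}S_{ab}(g_a-g_b)^2
 \lesssim q\Psi^2\|g\|_\Lambda^2 .
\]
This gives \eqref{eq:R} for $LV$ and $V^\top L$.

\emph{Step 3: proof of \eqref{eq:QV}.} Let $Q=G[\hat g,G]^*$. By
\eqref{eq:apriori} and \eqref{eq:energy}, $\|Q\|_{\HS}\lesssim q\|g\|_\Lambda$. By
\eqref{eq:L} and \eqref{eq:dP},
\[
 (L_\nu g)_x=-2\re(GE_\nu Q)_{xx}=-2\re\sum_{a,b}(E_\nu)_{ab}\,\xi^{ab}_x,
 \qquad\xi^{ab}_x:=G_{xa}Q_{bx}.
\]
We have $\Lambda^{-1}=q^{-1}\big(1+(\tf-t)\Theta_{\tf}\big)$ and
$\tf-t\le q^{-1}$. Hence every $\xi\in\C^N$ satisfies
\[
 \|\Lambda^{-1/2}\xi\|_2^2\le q^{-1}\|\xi\|_2^2+q^{-2}\theta\|\xi\|_1^2 .
\]
By Cauchy--Schwarz, $\|\xi^{ab}\|_1^2\le p_a\sum_x|Q_{bx}|^2$. Since
$\Lambda^{-1/2}$ is real, \eqref{eq:cov} and \eqref{eq:apriori} now give
\begin{align*}
 \sum_\nu\|\Lambda^{-1/2}L_\nu g\|_2^2
 &\le4\sum_{a,b}S_{ab}\|\Lambda^{-1/2}\xi^{ab}\|_2^2
 \le4\sum_{b,x}\Big(\frac{(PS)_{xb}}q+\frac{\theta\|p\|_\infty}{q^2}\Big)|Q_{bx}|^2\\
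 &\lesssim q^{-1}\Psi^2\|Q\|_{\HS}^2\lesssim q\Psi^2\|g\|_\Lambda^2 .
\end{align*}
By the formula for $L^\top$ in \eqref{eq:L}, the same computation applies to
$L_\nu^\top$, with $G^\top,E_\nu^\top$ in place of $G,E_\nu$.
\end{proof}

\subsection{The contraction estimate}

We have $\dot q=q^2$, $\dot K=KSK$ and $\dot\Lambda=(q+\Theta)\Lambda$. Since
$q-L=K+\Delta$, equation \eqref{eq:dL} becomes
\[
 \dd\Delta=(\Theta\Delta+\Delta\Theta+\Delta S\Delta-R)\dd t-\sum_\nu L_\nu\dd b_\nu .
\]
Multiplying by $\Lambda^{-1/2}$ on both sides, we obtain
\begin{equation}\label{eq:dY}
 \dd Y=(-AY-YA+J)\dd t-\sum_\nu Y_\nu\dd b_\nu ,
\end{equation}
where
\[
 A=\tfrac12(q-\Theta),\qquad J=YS\Lambda Y-\Lambda^{-1/2}R\Lambda^{-1/2},\qquad
 Y_\nu=\Lambda^{-1/2}L_\nu\Lambda^{-1/2}.
\]
The matrix $A$ is positive semidefinite, because $\|\Theta\|\le q$. This is the
contraction property announced in Section \ref{sec:ideas}.

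We finish with a trace moment computation, as in the proof of the matrix
Khintchine inequality (see \cite{Tropp}). Let
$\bY=\left(\begin{smallmatrix}0&Y\\Y^\top&0\end{smallmatrix}\right)$, define
$\mathbf J$ and $\bY_\nu$ in the same way, and put $\mathbf A=A\oplus A$. These
symmetric matrices again satisfy \eqref{eq:dY}. For $t\le T$ we have
$\|YS\Lambda Y\|\le2q\|Y\|^2\le2q\Psi$, so Lemma \ref{lem:riccati} gives
\begin{equation}\label{eq:JY}
 \|\mathbf J\|\lesssim q\Psi,\qquad\Big\|\sum_\nu\bY_\nu^2\Big\|\lesssim q\Psi^2 .
\end{equation}
Fix an integer $k\ge2$. Let $\tr=(2N)^{-1}\Tr$ and $y_t=\tr\bY^{2k}$. By It\^o's
formula, the drift of $y_t$ is
\[
 -4k\tr(\mathbf A\bY^{2k})+2k\tr(\mathbf J\bY^{2k-1})
 +k\sum_\nu\sum_{j=0}^{2k-2}\tr(\bY^j\bY_\nu\bY^{2k-2-j}\bY_\nu).
\]
The first term is nonpositive. Each summand of the last term is at most
$\tr(\bY^{2k-2}\bY_\nu^2)$. To see this, diagonalize $\bY$ and use
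$|a|^j|b|^{n-j}\le\frac jna^n+\frac{n-j}nb^n$ with $n=2k-2$. By \eqref{eq:JY} and
H\"older's inequality, the drift on $[0,T]$ is therefore at most
\[
 C_kq\big(\Psi y_t^{1-1/(2k)}+\Psi^2y_t^{1-1/k}\big).
\]
The martingale part of $y_{t\wedge T}$ has bounded coefficients, and $y_0=0$. Put
$\mu^{2k}=\sup_{t\le\tf}\E y_{t\wedge T}$, which is at most $1$. Taking
expectations, and using Jensen's inequality and \eqref{eq:theta}, we get
\[
 \mu^{2k}\le C_k\big(\Psi\mu^{2k-1}+\Psi^2\mu^{2k-2}\big)\log N .
\]
Thus $\mu\le C_k'\Psi\log N$, and $\E\|Y_T\|^{2k}\le2N(C_k'\Psi\log N)^{2k}$. Since
$k$ is arbitrary, Markov's inequality proves Lemma \ref{lem:Y}. \qed

\section{Dynamical analysis of the entries: Proof of Lemma \ref{lem:entries}}
\label{sec:entries}

Let $t\le T$. The first two bounds in \eqref{eq:stop} are used only through
\begin{equation}\label{eq:inputs}
 \|G\hat wG\|_{\max}\le\|w\|_\infty\|p\|_\infty\lesssim q\Psi^{4/3},\qquad
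 \|P-K\|\le\|\Lambda\|\|Y\|+\|v\|_\infty\lesssim q\Psi^{1/2}.
\end{equation}
The first estimate follows from Cauchy--Schwarz and \eqref{eq:ward}, and the second
from \eqref{eq:Y} and \eqref{eq:Lambda}.

\subsection{The fourth moment of a column}

Fix $y$, and put
\[
 u_x=|\Gc_{xy}|^2,\qquad h=SPe_y,\qquad F=\|u\|_2^2=\sum_x|\Gc_{xy}|^4 .
\]
We claim that
\begin{equation}\label{eq:F}
 \int_0^TF\dd t\prec\theta+\Psi^{7/3}.
\end{equation}
By \eqref{eq:ward}, \eqref{eq:stop} and \eqref{eq:apriori}, both $u$ and $h$ have
$\ell^\infty$ norm $O(\Psi^2)$ and $\ell^1$ norm $O(q)$. Hence
$\|u\|_2\|h\|_2\lesssim q\Psi^2$. The second-order term in It\^o's formula for
$|\zeta|^4$ is at most $6|\zeta|^2\dd\zeta\dd\bar\zeta$. So by \eqref{eq:dG}, the
drift of $F$ is at most
\[
 4\sum_x|\Gc_{xy}|^3|(G\hat wG)_{xy}|+6\langle u,Ph\rangle .
\]
By \eqref{eq:inputs}, the first sum is
$O(\Psi\|u\|_1\,q\Psi^{4/3})=O(q^2\Psi^{7/3})$. For the second,
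\[
 \langle u,Ph\rangle=\langle u,\Theta Pe_y\rangle+\langle u,(P-K)h\rangle
 \le\theta\|u\|_1p_y+\|P-K\|\|u\|_2\|h\|_2\lesssim q^2(\theta+\Psi^{5/2}).
\]
The leading term contains $\theta$ and not $\Psi^2$. This is the gain that closes
the argument.

The martingale part of $\dd F$ is $-4\re\sum_\nu\phi^*GE_\nu Ge_y\dd b_\nu$, where
$\phi_x=u_x\Gc_{xy}$. We have $\|\phi\|_2^2\le\Psi^4\|u\|_1\lesssim q\Psi^4$. By
\eqref{eq:cov}, the quadratic variation grows at a rate of at most
\[
 16\sum_a|(G^*\phi)_a|^2h_a\le16\|h\|_\infty\|G\|^2\|\phi\|_2^2\lesssim q^3\Psi^6 .
\]
Since $F\ge0$ and $F_0=0$, integration by parts gives
$\int_0^TF\dd t\le\int_0^T(1-t)\dd F$. By \eqref{eq:theta}, the drift contributes
at most $C(\theta+\Psi^{7/3})\log N$ to the right side. The martingale contribution
has quadratic variation $O(\Psi^6\log N)$, so it is $\prec\Psi^3$ by
\eqref{eq:mart}. This proves \eqref{eq:F}.

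All the bounds used are invariant under transposition. Hence \eqref{eq:F} also
holds for the rows of $\Gc$.

\subsection{The entries}

Fix $x,y$. Keep $u$ and $F$ as above, and put $u'_a=|\Gc_{xa}|^2$ and
$F'=\|u'\|_2^2$. We have $P_{ab}\le2\delta_{ab}+2|\Gc_{ab}|^2$, $\|S\|\le1$, and
$\|Se_a\|_2^2\le\|S\|_{\max}\le\theta$. Therefore
\[
 (PSP)_{xy}\le4\langle e_x+u',S(e_y+u)\rangle
 \le4\big(\sqrt\theta+\sqrt{F'}\big)\big(\sqrt\theta+\sqrt F\big)
 \lesssim\theta+F+F'.
\]
By \eqref{eq:dG} and \eqref{eq:F}, the martingale part of $\Gc_{xy}$ has quadratic
variation $\prec\theta+\Psi^{7/3}$ at time $T$. By \eqref{eq:mart}, it is
$\prec\theta^{1/2}+\Psi^{7/6}$. By \eqref{eq:inputs} and \eqref{eq:theta}, the
drift of $\Gc_{xy}$ contributes $O(\Psi^{4/3}\log N)$. Since $\Gc_0=0$, a union
bound over $x,y$ proves Lemma \ref{lem:entries}. \qed

\appendix

\section{Proofs of some deterministic estimates}\label{sec:app}

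\subsection{Proof of Lemma \ref{lem:det}}

Let $\alpha\ge0$. The first bound follows from Assumption \ref{ass:1}, because
$B(\eta,r)$ is nonincreasing in $r$. For the second, write
$(1+tS)^{-1}=1-tS(1+tS)^{-1}$. The norm of a symmetric matrix is at most its
largest absolute row sum. Hence
\[
 \|(1+tS)^{-1}\|\prec1+\sum_xB(1,|x|)
 \le2+\frac1W\sum_x\Big(\frac{|x|}W+1\Big)^{-1-\alpha}\lesssim\log N .
\]

Let $\alpha<0$. The second bound is immediate from Assumption \ref{ass:2}. Since
$\cZ_\alpha\ge N(N/W)^{-1-\alpha}$, the number $\sigma=\|S\|_{\max}$ satisfies
$N^{-1}\le\sigma\lesssim W^{-1}(N/W)^\alpha$. For $k\ge1$ we have
$(S^k)_{xy}\le\sigma$, and Assumption \ref{ass:2} gives
$(S^k)_{xy}\le N^{-1}+(1-c)^k$. Thus
\[
 \sum_{k\ge1}t^{k-1}(S^k)_{xy}
 \le\frac1{N(1-t)}+\sum_{k\ge1}\min\big(\sigma,(1-c)^k\big)
 \lesssim\frac1{N(1-t)}+\sigma\log N .
\]
The right side is $\prec B(1-t,0)$. \qed

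\subsection{Proof of Lemma \ref{lem:stab}}

The argument is standard; compare \cite[Appendix A]{EKYYa}. Let
$\gamma=\min(\im m,\|(1+\tf S)^{-1}\|^{-1})$, so that $\gamma^{-1}\prec1$. Let
$\lambda$ be an eigenvalue of $S$, and put $\zeta=t\lambda m^2$. If
$\lambda\ge0$, then $|1-\zeta|=|\bar m-t\lambda m|\ge\im m$. If $\lambda<0$, then
$|1-\zeta|\ge1+\tf\lambda$. In both cases $|1-\zeta|\ge\gamma$, so
$|1+\zeta|^2\le4-\gamma^2$.

The normal matrix $U=(1+tm^2S)/2$ therefore satisfies $\|U\|\le e^{-\gamma^2/8}$.
It also satisfies $\|U\|_{\infty\to\infty}\le1$. Since
$(1-tm^2S)^{-1}=\frac12\sum_{k\ge0}U^k$, we get
\[
 \|(1-tm^2S)^{-1}\|_{\infty\to\infty}
 \le\sum_{k\ge0}\min\big(1,\sqrt N\,e^{-k\gamma^2/8}\big)\lesssim\gamma^{-2}\log N .
\]
This proves the lemma. \qed

\subsection{Proof of Corollary \ref{cor:two}}

This subsection is not needed for Theorem \ref{thm:main}. It suffices to prove
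\eqref{eq:det}. Note that $W\lesssim\cZ_\alpha\lesssim W\log N$ for $\alpha\ge0$.

Partition $\Z_N$ into arcs $I$ with $W/2\le|I|\le2W$. For real $f$,
\[
 \langle f,(1+S)f\rangle=\frac12\sum_{x,y}S_{xy}(f_x+f_y)^2
 \gtrsim\frac1{W\log N}\sum_I\sum_{x,y\in I}(f_x+f_y)^2
 \ge\frac{\|f\|_2^2}{\log N}.
\]
Since $1+tS=(1-t)+t(1+S)$, this gives the second bound in \eqref{eq:det}.

Comparing Dirichlet forms gives $1-S\gtrsim1-\cS$, and so
$1-tS\gtrsim(1-t)+(1-\cS)$ as quadratic forms. The matrix $1-\cS$ is diagonalized
by plane waves. Its eigenvalues are $e(k)=\sum_r\cS_{0r}(1-\cos kr)$, where
$k\in\frac{2\pi}N\Z\cap(-\pi,\pi]$. The terms $1\le r\le W$ show that
$e(k)\gtrsim\min(1,|Wk|^2)/\log N$. If $0<|k|\le1/W$, the terms
$1/|k|\le r\le\pi/|k|$ show that $e(k)\gtrsim|Wk|^\alpha/\log N$. Hence
$e(k)\gtrsim\min(1,|Wk|^\beta)/\log N$ for $k\ne0$.

The vector $s=Se_x$ has $\|s\|_2^2\lesssim W^{-1}$, and its inner product with any
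normalized plane wave has modulus at most $N^{-1/2}$. Inversion reverses the order
of positive definite matrices. Treating the modes $|k|>1/W$, $k=0$ and
$0<|k|\le1/W$ separately, we obtain
\[
 \langle s,(1-tS)^{-1}s\rangle
 \prec\frac1W+\frac1{N(1-t)}+\frac1W\int_0^1\frac{\dd u}{1-t+u^\beta}
 \prec B(1-t,0).
\]
Finally, $S(1-tS)^{-1}=S+tS(1-tS)^{-1}S$. The last matrix is positive
semidefinite, so its entries are bounded by its largest diagonal entry. This
proves the first bound in \eqref{eq:det}. \qed

\end{document}
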